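\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aa}{\mathbb{A}^{-\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\VCyc}{\mathcal{VC}yc}
\newcommand{\Cat}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rprod}{\textstyle\prod^{\infty}}
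\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[Virtually poly-$\ZZ$-groups without control]{The Farrell--Jones Conjecture in $A$-theory for virtually poly-$\ZZ$-groups: a proof without control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that virtually poly-$\ZZ$-groups satisfy the Farrell--Jones Conjecture for Waldhausen's $A$-theory. Controlled algebra is replaced by a Mayer--Vietoris argument, and the geometry by a counting argument in finite $G$-sets.
\end{abstract}

\maketitle

\section{Introduction}

Waldhausen's $A$-theory describes, in a range of degrees, the pseudo-isotopies of a high-dimensional manifold, and through them its automorphisms. For aspherical manifolds, the main computational tool is the conjecture of Farrell and Jones \cite{FJ}. It expresses the $A$-theory of a space in terms of those covering spaces whose fundamental group is virtually cyclic.

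To formulate it, let $W$ be a free $G$-CW-complex, for instance the universal cover of a connected CW-complex with fundamental group $G$. Non-connective $A$-theory yields a functor $\Aa_W(G/H)=\Aa(H\backslash W)$ on the orbit category, and hence a $G$-homology theory \cite{DL}. The conjecture asserts that this theory inverts the map from the classifying space $E_{\VCyc}G$ to the point. We give a new proof of the following theorem of Ullmann and Winges \cite{UW}.

\begin{theorem}\label{thm:main}
For every virtually poly-$\ZZ$-group $G$, every free $G$-CW-complex $W$ and every $n\in\ZZ$, the assembly map
\[
H^G_n(E_{\VCyc}G;\Aa_W)\to\pi_n\Aa(G\backslash W)
\]
is an isomorphism.
\end{theorem}

The class of virtually poly-$\ZZ$-groups is closed under wreath products with finite groups, so this includes the conjecture with wreath products. Our argument allows coefficients in any small stable $\infty$-category with $G$-action (Theorem~\ref{thm:general}). That generality was first reached by Bunke, Kasprowski and Winges \cite{BKW}.

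The proofs in \cite{UW} and \cite{BKW} follow the one for group rings due to Bartels, Farrell and L\"uck \cite{BFL}. They construct categories of controlled objects and prove a squeezing theorem for them. Combined with Oliver's theorem \cite{Oliver}, this gives a version of the Farrell--Hsiang criterion \cite{FH,BL}. The criterion is then verified for certain crystallographic and special affine groups, using arithmetic in finite quotients and long thin covers of a flow space \cite{BFL,Winges}. A further induction reduces the theorem to these cases.

We keep the idea of Farrell and Hsiang to transfer to subgroups of finite index, but we need none of the ingredients just listed. The proof is organized around the following notion.

\begin{definition}\label{def:atlas}
Let $\cF$ be a family of subgroups of $G$, let $N\in\NN$, and let $S\subset G$ be finite. An \emph{$(N,S)$-atlas over $\cF$} for a finite $G$-set $X$ consists of a $G$-set $Y$ with stabilizers in $\cF$ and maps of sets $f_1,\dots,f_N\colon X\to Y$ such that for every $x\in X$ there is an $i$ with
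\[
f_i(sx)=sf_i(x)\quad\text{for all }s\in S.
\]
\end{definition}

Every finite $G$-set $X$ has a class $[X]$ in the Swan group $\Sw(G)$, the Grothendieck group of finite spectra with $G$-action. Theorem~\ref{thm:main} follows from the next three results by induction on the Hirsch length.

\begin{theorem}\label{thm:criterion}
Let $G$ be countable, let $\cF$ be a family of subgroups, and let $N\in\NN$. Suppose that for every finite $S\subset G$, the element $1\in\Sw(G)$ is an integral linear combination of finite $G$-sets which have an $(N,S)$-atlas over $\cF$. Then the assembly map for $\cF$ is an equivalence for all coefficients.
\end{theorem}

\begin{theorem}\label{thm:atlas}
Let $G$ be an infinite virtually poly-$\ZZ$-group and $\cF$ the family of its subgroups of infinite index. There is an $N$ such that for every finite $S\subset G$, all transitive finite $G$-sets of sufficiently large cardinality have an $(N,S)$-atlas over $\cF$.
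\end{theorem}

\begin{theorem}\label{thm:induction}
Let $G$ be a virtually poly-$\ZZ$-group of Hirsch length at least $2$. For every $m$, the element $1\in\Sw(G)$ is an integral linear combination of transitive finite $G$-sets of cardinality at least $m$.
\end{theorem}

Two observations account for the shortness of the proof. First, the homotopy orbits of a product of $G$-categories already satisfy a Mayer--Vietoris principle, and an atlas provides maps out of the pieces. Since we never compute the $K$-theory of the pieces, there is nothing to squeeze. Second, Theorem~\ref{thm:atlas} applies to \emph{every} subgroup of large index, so no analysis of the subgroups of finite quotients is required. Besides the formal properties of $K$-theory recalled in Section~\ref{sec:assembly}, the proof of Theorem~\ref{thm:main} quotes only classical facts about polycyclic and nilpotent groups.

Several ideas are borrowed. The action of the Swan group on $A$-theory is from \cite{UW}, and the use of products modulo sums is from \cite{BL,BKW}. Atlases are a discrete form of the $N$-$\cF$-amenable actions surveyed in \cite{Bartels}. The Mayer--Vietoris argument is modelled on \cite{HRY}; it was applied to crossed products in \cite{GWY}. Theorem~\ref{thm:induction} can also be deduced from \cite{Oliver}, but we give a direct proof. Theorem~\ref{thm:atlas} rests on a uniform bound for the asymptotic dimension of all finite Schreier graphs of $G$. Such bounds are known for box spaces of virtually nilpotent groups \cite{DT}, for certain box spaces of polycyclic groups \cite{FSW}, and for free Borel actions of polycyclic groups \cite{CJMST}. Our argument combines the greedy choice of markers \cite{Krieger,KR} with the technique of ball carving, for which see \cite{BY}.

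\subsection{Structure of the article}
Section~\ref{sec:assembly} fixes the framework. Section~\ref{sec:swan} treats the Swan group and proves Theorem~\ref{thm:induction}. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:transfer}. Section~\ref{sec:covers}, which involves no $K$-theory, proves Theorem~\ref{thm:atlas}. In Section~\ref{sec:applications} we deduce Theorem~\ref{thm:main}. We also recover the results of \cite{UW} on Dress--Farrell--Hsiang groups and on finite groups.

\section{The assembly map}\label{sec:assembly}

Let $\Cat$ be the $\infty$-category of small, idempotent complete, stable $\infty$-categories. It has all limits and colimits. Its finite sums agree with its finite products, and its products and filtered colimits are formed on underlying $\infty$-categories. A \emph{Karoubi sequence} is a cofiber sequence in $\Cat$ whose first functor is fully faithful.

We use only two properties of non-connective $K$-theory $K\colon\Cat\to\Sp$: it preserves filtered colimits, and it sends Karoubi sequences to cofiber sequences \cite[Section~9]{BGT}. It follows that $K$ preserves sums. It also preserves those pushout squares in which two parallel functors are fully faithful, because these functors have the same cofiber.

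A \emph{$G$-category} is a functor $\cC\colon BG\to\Cat$, and $\cC_{hG}$ denotes its colimit. The functor $(-)_{hG}$ preserves colimits. It also preserves full faithfulness, since there is a natural equivalence $\Ind(\cC_{hG})\simeq\Ind(\cC)^{hG}$. For a $G$-set $Y$, let $\cC[Y]=\coprod_Y\cC$ carry the diagonal action. Put
\[
\Phi(\cC):=K(\cC_{hG}).
\]
The functor $G/H\mapsto\Phi(\cC[G/H])\simeq K(\cC_{hH})$ on the orbit category extends to a functor $\HH^G(-;\cC)$ on $G$-CW-complexes which preserves homotopy colimits. This is the homology theory of \cite{DL}. For $G$-sets $Y$ we have
\[
\HH^G(Y;\cC)\simeq\Phi(\cC[Y])\quad\text{and}\quad\HH^G(-;\cC[Y])\simeq\HH^G(-\times Y;\cC).
\]

Let $\cF$ be a family of subgroups, that is, a non-empty collection closed under conjugation and passage to subgroups. The space $E_\cF G$ is the homotopy colimit of the orbits $G/H$ with $H\in\cF$. So the \emph{assembly map} is the first map in a cofiber sequence, natural in $\cC$,
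\begin{equation}\label{eq:assembly}
L(\cC):=\HH^G(E_\cF G;\cC)\simeq\colim_{G/H,\ H\in\cF}\Phi(\cC[G/H])\longrightarrow\Phi(\cC)\longrightarrow\Wh(\cC).
\end{equation}
We write $\Wh^G_\cF$ for the cofiber $\Wh$ when the group and the family matter.

The $A$-theory of a space $V$ is the $K$-theory of the compact parametrized spectra over $V$, that is, $\Aa(V)=K(\colim_V\Sp^\omega)$. For a free $G$-CW-complex $W$, the $G$-category $\cC_W:=\colim_W\Sp^\omega$ satisfies $\cC_W[G/H]_{hG}\simeq\colim_{H\backslash W}\Sp^\omega$, naturally in $G/H$. Hence \eqref{eq:assembly} for $\cC_W$ is the assembly map for $\Aa_W$. For the agreement of this functor on the orbit category with the one defined by retractive spaces, see \cite[Section~1.1]{BCKW} and \cite[Section~1]{BKW}.

We record three formal facts. The second is the usual Transitivity Principle.

\begin{lemma}\label{lem:induced}
If the stabilizers of the $G$-set $Y$ lie in $\cF$, then $\Wh(\cC[Y])\simeq0$.
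\end{lemma}
\begin{proof}
The projection $E_\cF G\times Y\to Y$ is a $G$-homotopy equivalence.
\end{proof}

\begin{lemma}\label{lem:transitivity}
Let $\cF\subset\cF'$. If $\Wh^G_{\cF'}(\cC)\simeq0$ and $\Wh^H_{\cF|_H}(\cC)\simeq0$ for all $H\in\cF'$, then $\Wh^G_\cF(\cC)\simeq0$.
\end{lemma}
\begin{proof}
The projection $E_\cF G\times G/H\to G/H$ is induced from $E_{\cF|_H}H\to\pt$. So $\HH^G(-;\cC)$ inverts it for $H\in\cF'$. Passing to the colimit over these orbits, we see that $\HH^G(-;\cC)$ inverts $E_\cF G\simeq E_\cF G\times E_{\cF'}G\to E_{\cF'}G$.
\end{proof}

\begin{lemma}\label{lem:null}
Let $\Theta$ be a functor from $G$-categories to spectra with $\Theta(\cC[G/H])\simeq0$ for all $\cC$ and all $H\in\cF$. Let $\tau\colon\Wh\to\Theta$ be a natural transformation whose composite with $\Phi\to\Wh$ is null as a natural transformation. Then $\tau_\cC$ is null for every $\cC$.
\end{lemma}
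\begin{proof}
By \eqref{eq:assembly}, $\tau$ factors through a natural transformation $\sigma\colon\Sigma L\to\Theta$. By naturality, the composite of $\sigma_\cC$ with
\[
\alpha\colon\colim_{G/H,\ H\in\cF}\Sigma L(\cC[G/H])\to\Sigma L(\cC)
\]
factors through $\colim\Theta(\cC[G/H])\simeq0$. But $\alpha$ is an equivalence, since it is induced by a projection $E_\cF G\times E_\cF G\to E_\cF G$. Hence $\sigma_\cC$ is null.
\end{proof}

\section{The Swan group}\label{sec:swan}

Define $\Sw(G):=K_0(\Fun(BG,\Sp^\omega))$. This is a ring under the smash product $\otimes$. For a finite $G$-set $X$, we write $[X]$ for the class of $\Sigma^\infty_+X$.

Every $M\in\Fun(BG,\Sp^\omega)$ defines an equivariant exact functor $M\otimes-\colon\cC\to\cC$, naturally in the $G$-category $\cC$. For $M=\Sigma^\infty_+X$, this functor is the diagonal $\cC\to\prod_X\cC\simeq\cC[X]$ followed by the fold map $\cC[X]\to\cC$. We denote it by $X\otimes-$.

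\begin{lemma}\label{lem:action}
The formula $[M]\cdot w:=\Wh(M\otimes-)(w)$ defines a bilinear pairing $\Sw(G)\times\pi_n\Wh(\cC)\to\pi_n\Wh(\cC)$ with $1\cdot w=w$.
\end{lemma}
\begin{proof}
The functors $\cC\mapsto\cC[Y]_{hG}$ preserve Karoubi sequences, so $\Wh$ sends Karoubi sequences of $G$-categories to cofiber sequences. Let $\cE$ be the $G$-category of cofiber sequences in $\cC$. The split Karoubi sequence $\cC\to\cE\to\cC$ shows that the two outer terms induce an equivalence $\Wh(\cE)\to\Wh(\cC)\oplus\Wh(\cC)$. Its inverse is given by forming split cofiber sequences. So the middle term induces the sum of the maps induced by the outer terms. Now a cofiber sequence $M'\to M\to M''$ defines an equivariant functor $\cC\to\cE$, and the claim follows.
\end{proof}

The proof of Theorem~\ref{thm:induction} uses one explicit complex. For $p=2$ it is the real projective plane.

\begin{lemma}\label{lem:plane}
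For every prime $p$, there is a finite poset $\Pi$ with an action of $\FF_p^2$ such that the fixed points are $p+1$ pairwise incomparable elements, and the nerve is acyclic over every field of characteristic different from $p$.
\end{lemma}
\begin{proof}
Index the directions in the plane $\FF_p^2$ by $\ZZ/(p+1)$. Take vertices $v_i$ for $i\in\ZZ/(p+1)$, and attach an edge from $v_i$ to $v_{i+1}$ for every affine line of direction $i$. For every $y\in\FF_p^2$, attach a $2$-cell along the circle formed by the $p+1$ lines through $y$. The result is a connected regular CW-complex. Let $\Pi$ be its poset of cells, on which $\FF_p^2$ acts by translations. The fixed cells are precisely the vertices.

A cellular $2$-cycle is a function $a$ on $\FF_p^2$ whose sum over every line is zero. Summing over parallel lines gives $\sum_ya(y)=0$. Summing over the lines through $y$ then gives $p\,a(y)=0$. So $H_2$ vanishes in characteristic different from $p$. Since the Euler characteristic is $(p+1)-p(p+1)+p^2=1$, so does $H_1$.
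\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induction}]
The finite $G$-sets span a subring of $\Sw(G)$. Those without fixed points span an ideal $\mathfrak a$ in this subring. We first show that $1\in\mathfrak a$.

Let $p$ be a prime. The group $G$ has a subgroup of finite index of the form $G_1\rtimes\ZZ$, where $G_1$ is a non-trivial poly-$\ZZ$-group. The vector space $V=H_1(G_1;\FF_p)$ is finite and non-zero, so some subgroup $e\ZZ\neq0$ acts trivially on it. Then $H:=G_1\rtimes e\ZZ$ has finite index in $G$ and surjects onto $V\times\FF_p$, hence onto $\FF_p^2$.

Let $H$ act on $\Pi$ through this surjection, and form the coinduced $G$-poset $\Pi'=\mathrm{map}_H(G,\Pi)$. As a poset, it is a product of $[G:H]$ copies of $\Pi$, and its $G$-fixed points are the $H$-fixed points of $\Pi$. Let $M_p$ be the fiber of $\Sigma^\infty_+|\Pi'|\to\Sigma^\infty_+\pt$. By the K\"unneth formula, $M_p$ has no homology over fields of characteristic different from $p$. Filtering the nerve $|\Pi'|$ by skeleta gives
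\[
[M_p]=\sum_i(-1)^i\,[\{i\text{-simplices of }|\Pi'|\}]-1\in p+\mathfrak a,
\]
because the only fixed simplices are $p+1$ vertices.

For distinct primes $p$ and $q$, the finite spectrum $M_p\otimes M_q$ has no homology over any field, so it is zero. Thus $pq\in\mathfrak a$. In particular, $1=6+10-15\in\mathfrak a$.

This conclusion applies to every subgroup $H\leq G$ of finite index. The induction homomorphism $\Sw(H)\to\Sw(G)$ sends $[H/H']$ to $[G/H']$. Therefore $[G/H]$ is an integral linear combination of classes $[G/H']$ in which $H'$ is a proper subgroup of finite index in $H$. Starting from $1=[G/G]$, apply this $m$ times.
\end{proof}

\section{The transfer and its vanishing}\label{sec:transfer}

Fix a countable group $G$, a family $\cF$ and $N\in\NN$. Choose finite sets $S_1\subset S_2\subset\dots$ with union $G$. The main result of this section takes the place of the squeezing theorem.

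\begin{theorem}\label{thm:vanishing}
For each $k$, let $X_k$ be a finite $G$-set with an $(N,S_k)$-atlas over $\cF$. Then for every $G$-category $\cC$ and every $w\in\pi_n\Wh(\cC)$, we have $[X_k]\cdot w=0$ for almost all $k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Having an $(N,S_k)$-atlas is preserved by finite disjoint unions. So we can write $1=[X_k^+]-[X_k^-]$, where both $G$-sets have such an atlas. For $w\in\pi_n\Wh(\cC)$ and large $k$, Lemma~\ref{lem:action} and Theorem~\ref{thm:vanishing} give $w=[X_k^+]\cdot w-[X_k^-]\cdot w=0$.
\end{proof}

We turn to the proof of Theorem~\ref{thm:vanishing}. All constructions below are natural in $\cC$.

\subsection{Reduced products}
For a sequence $(B_k)_k$ in $\Cat$ or $\Sp$, put
\[
\rprod B_k:=\displaystyle\colim_m\prod_{k\geq m}B_k .
\]
For spectra, its $n$-th homotopy group is $\prod_k\pi_nB_k/\bigoplus_k\pi_nB_k$. So it suffices to show that the map
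\[
\tau\colon\Wh(\cC)\to\rprod\Wh(\cC)
\]
with components $\Wh(X_k\otimes-)$ is null.

Let $\Gamma:=\colim_m\prod_{k\geq m}\{G\text{-sets}\}$. This is an ordinary category. Its objects are sequences $Z=(Z_k)_k$ of $G$-sets, and its morphisms are germs at infinity of sequences of $G$-maps. The formula
\[
\Psi(Z):=\rprod\big(\cC[Z_k]_{hG}\big)
\]
defines a functor $\Psi\colon\Gamma\to\Cat$ which preserves finite sums. Since $K$ preserves filtered colimits, the projections to the factors induce a natural map
\begin{equation}\label{eq:compare}
K\Psi(Z)\to\rprod\Phi(\cC[Z_k])\to\rprod\Wh(\cC[Z_k]).
\end{equation}

\subsection{A Mayer--Vietoris principle}
Write $X=(X_k)_k$. By a \emph{subset of $X$} we mean a sequence $V=(V_k)_k$ of subsets $V_k\subset X_k$. An \emph{ideal} is a non-empty, $G$-invariant collection of subsets of $X$ which is closed under finite unions and under passing to smaller subsets. The ideals form a distributive lattice, with join $\cU\vee\cV=\{U\cup V\mid U\in\cU,\ V\in\cV\}$. Let $\cA$ be the ideal of all subsets.

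For an ideal $\cU$, let $J(\cU)$ be the category whose objects are the members of $\cU$, and whose morphisms $V\to V'$ are the elements $g\in G$ with $gV\subset V'$. Regard $G\times V_k$ as a free $G$-set via left multiplication on the first factor. We obtain a functor $J(\cU)\to\Gamma$, $V\mapsto G\times V$, which sends a morphism $g$ to
\begin{equation}\label{eq:right}
(h,x)\mapsto(hg^{-1},gx).
\end{equation}
Define
\[
\cD(\cU):=\colim_{V\in\cU}\Psi(G\times V),\qquad\cB(\cU):=\colim_{V\in J(\cU)}\Psi(G\times V),
\]
where the first colimit is taken over the directed poset $\cU$. Since $J(\cU)\to BG$ is the Grothendieck construction of the $G$-poset $\cU$, the category $\cD(\cU)$ is a $G$-category and $\cB(\cU)\simeq\cD(\cU)_{hG}$.

\begin{lemma}\label{lem:mv}
Let $\cU_1,\dots,\cU_N$ be ideals, and put $\cU_I:=\bigcap_{i\in I}\cU_i$ for $I\subset\{1,\dots,N\}$. Then the canonical map
\[
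\colim_{I\neq\varnothing}K\cB(\cU_I)\to K\cB(\cU_1\vee\dots\vee\cU_N)
\]
is an equivalence.
\end{lemma}
\begin{proof}
Consider first two ideals $\cU$ and $\cV$, and let $U\in\cU$ and $V\in\cV$. The functor $\Psi(G\times-)$ turns disjoint unions into direct sums. So it sends the square formed by $U\cap V$, $U$, $V$ and $U\cup V$ to a pushout of inclusions of direct summands. Taking the filtered colimit over $(U,V)\in\cU\times\cV$ shows that
\[
\begin{tikzcd}
\cD(\cU\cap\cV)\ar[r]\ar[d]&\cD(\cU)\ar[d]\\
\cD(\cV)\ar[r]&\cD(\cU\vee\cV)
\end{tikzcd}
\]
is a pushout of fully faithful functors. This remains true after applying $(-)_{hG}$, so $K$ sends the resulting square to a pushout. That is the case $N=2$.

In general, the colimit in the statement is the pushout of
\[
\colim_IK\cB(\cU_I)\leftarrow\colim_IK\cB(\cU_I\cap\cU_N)\to K\cB(\cU_N),
\]
where $I$ now runs over the non-empty subsets of $\{1,\dots,N-1\}$. The claim follows by induction, using distributivity and the case $N=2$.
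\end{proof}

\subsection{The transfer}
The category $\cC[G]_{hG}$, with $G$ acting by right translation, is the $G$-category $\cC$. Under this identification, the cocone $\cC[G]_{hG}\to\cC[\pt]_{hG}$ is the universal cocone $\cC\to\cC_{hG}$. Consequently, $\cC[G\times X_k]_{hG}$ with the action \eqref{eq:right} is $\cC[X_k]$ with the diagonal action, and
\[
\cD(\cA)=\Psi(G\times X)\simeq\rprod\cC[X_k].
\]
The diagonals $\cC\to\cC[X_k]$ thus induce a functor $\tr\colon\cC_{hG}\to\cB(\cA)$. The projections $G\times V\to\pt$ induce a functor $\pr\colon\cB(\cA)\to\Psi(\pt)$, which is given by the fold map on each factor $\cC[X_k]$. Hence $\pr\circ\tr$ has components $(X_k\otimes-)_{hG}$, and the following diagram commutes naturally in $\cC$:
\begin{equation}\label{eq:transfer}
\begin{tikzcd}
\Phi(\cC)\ar[r,"\tr"]\ar[d]&K\cB(\cA)\ar[r,"\pr"]&K\Psi(\pt)\ar[d]\\
\Wh(\cC)\ar[rr,"\tau"]&&\rprod\Wh(\cC).
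\end{tikzcd}
\end{equation}
The right vertical map is \eqref{eq:compare}.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $f_{1,k},\dots,f_{N,k}\colon X_k\to Y_k$ be the given atlases. Let $\cU_i$ consist of those subsets $V$ of $X$ such that for every $g\in G$, for almost all $k$,
\begin{equation}\label{eq:equivariant}
f_{i,k}(gx)=gf_{i,k}(x)\quad\text{for all }x\in V_k .
\end{equation}
This collection is $G$-invariant: applying \eqref{eq:equivariant} to $gh$ and to $h$ gives $f_{i,k}(ghx)=gf_{i,k}(hx)$ for $x\in V_k$ and large $k$. So $\cU_i$ is an ideal. It contains the sequence whose $k$-th term is the set of points at which $f_{i,k}$ commutes with $S_k$. By Definition~\ref{def:atlas}, these $N$ sequences cover $X$. Hence $\cU_1\vee\dots\vee\cU_N=\cA$.

Let $I\subset\{1,\dots,N\}$, and put $\cU_\varnothing:=\cA$. For $V\in\cU_I$, consider the $G$-maps
\[
G\times V_k\to Y_k^I,\qquad(h,x)\mapsto\big(hf_{i,k}(x)\big)_{i\in I}.
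\]
For each $g$, equation \eqref{eq:equivariant} says that these maps are invariant under \eqref{eq:right} for almost all $k$. So they form a cocone in $\Gamma$ on the functor $J(\cU_I)\to\Gamma$. For $I'\subset I$, these cocones are compatible with the inclusion $\cU_I\subset\cU_{I'}$ and the projection $Y^I\to Y^{I'}$. As all this takes place in ordinary categories, no higher coherence has to be checked.

Applying $\Psi$ yields a map of cubes $\cB(\cU_I)\to\Psi(Y^I)$, which is $\pr$ for $I=\varnothing$. Together with \eqref{eq:compare}, it gives a commutative square
\[
\begin{tikzcd}
\displaystyle\colim_{I\neq\varnothing}K\cB(\cU_I)\ar[r]\ar[d]&\displaystyle\colim_{I\neq\varnothing}\ \rprod\Wh(\cC[Y_k^I])\ar[d]\\
K\cB(\cA)\ar[r]&\rprod\Wh(\cC).
\end{tikzcd}
\]
The left vertical map is an equivalence by Lemma~\ref{lem:mv}. The upper right corner is zero by Lemma~\ref{lem:induced}, because $Y_k^I$ has stabilizers in $\cF$ for $I\neq\varnothing$. So the lower map is null, naturally in $\cC$.

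By \eqref{eq:transfer}, the composite of $\tau$ with $\Phi\to\Wh$ is therefore null as a natural transformation. Lemma~\ref{lem:null}, applied to $\Theta=\rprod\Wh$, shows that $\tau$ is null for every $\cC$.
\end{proof}

\section{Covers of finite $G$-sets}\label{sec:covers}

In this section, $G$ is a virtually poly-$\ZZ$-group. The letter $S$ denotes a finite symmetric subset of $G$ containing $1$; it suffices to prove Theorem~\ref{thm:atlas} for such sets. Let $U$ be a subset of a $G$-set. Its \emph{$S$-components} are the classes of the equivalence relation generated by $x\sim sx$, where $s\in S$ and $x,sx\in U$.

\begin{proposition}\label{prop:asdim}
There is an $N$ such that for every $S$ there is a finite set $\Delta\subset G$ with the following property. Every finite $G$-set $X$ is a union of $N$ subsets, each of whose $S$-components is contained in $\Delta z$ for some $z\in X$.
\end{proposition}

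\begin{proof}[Proof of Theorem~\ref{thm:atlas}]
Apply the proposition to $S^2$, and put $\Delta_1:=S\Delta$. Only finitely many subgroups of $G$ are generated by subsets of $\Delta_1^{-1}\Delta_1$. Let $m$ exceed every finite index that occurs among them.

Let $X$ be a transitive finite $G$-set with $|X|\geq m$, and let $X=U_1\cup\dots\cup U_N$ be the cover from the proposition. For each $S^2$-component $Z$ of $U_i$, choose $z$ with $Z\subset\Delta z$. Let $H_Z$ be the subgroup generated by $G_z\cap\Delta_1^{-1}\Delta_1$. It is contained in the stabilizer $G_z$, so its index is at least $m$, and hence infinite. The map
\[
SZ\to G/H_Z,\qquad\delta z\mapsto\delta H_Z\quad(\delta\in\Delta_1),
\]
is well-defined and commutes with $S$ at every point of $Z$.

Let $Y$ be the disjoint union of all the orbits $G/H_Z$. For fixed $i$, the sets $SZ$ are pairwise disjoint. So the maps above combine to a map $SU_i\to Y$, which we extend arbitrarily to $f_i\colon X\to Y$. These maps form an atlas.
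\end{proof}

It remains to prove Proposition~\ref{prop:asdim}. We show that a suitable choice of balls takes care of all but a small fraction of the points, and we repeat this until no points are left.

\subsection{The setup}
By a theorem of Mal'cev \cite[Chapter~2]{Segal}, $G$ has a finitely generated nilpotent normal subgroup $A$ such that $Q=G/A$ is virtually abelian. Fix word lengths on $A$ and $Q$, and write $A_t$ and $Q_t$ for the balls of radius $t$.

By the theorem of Bass and Guivarc'h \cite{Bass,Guivarch}, there are $c\geq1$ and an integer $d\geq0$ such that $c^{-1}t^d\leq|A_t|\leq ct^d$ for all $t\geq1$. The same holds for $Q$, with other constants. Suppose that distinct elements $a,a'$ of a subset of $A_{\lambda t}$ satisfy $|a'a^{-1}|>t$. Then the sets $A_{t/2}\,a$ are disjoint and lie in $A_{(\lambda+1)t}$, so the size of the subset is bounded in terms of $\lambda$ alone. The same argument for $Q$ gives a number $n$ with the following property.
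\begin{enumerate}
\item[(Q)] For $R\geq1$, a subset of $Q_{2R}$ whose distinct elements satisfy $\gamma'\gamma^{-1}\notin Q_R$ has at most $n$ elements.
\end{enumerate}
We prove the proposition with $N=(d+1)n$.

Let $X$ be a finite $G$-set. Put $\dist(x,y):=\min\{|a|\mid a\in A,\ ax=y\}$, which is $\infty$ if $x$ and $y$ lie in different $A$-orbits. The closed balls of this metric are $B(x,t)=A_tx$. Let $\rho\geq1$ be an integer, to be chosen at the very end. We call a quantity \emph{uniformly bounded} if it has a bound which depends neither on $X$ nor on $\rho$.
\begin{enumerate}
\item[(P)] For fixed $\lambda$, the number of points with mutual distances $>\rho$ in a ball of radius $\lambda\rho$ is uniformly bounded. Hence such a ball is covered by a uniformly bounded number of balls of radius $\rho$.
\item[(L)] Each $g\in G$ acts on $X$ by a Lipschitz map with uniformly bounded constant.
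\end{enumerate}
Here (P) follows from the estimate for $A$ above, and (L) holds because $A$ is normal.

Now fix $S$. Choose $R\geq1$ and a finite symmetric set $E\subset G$ which contains $S^n$ and whose image in $Q$ is exactly $Q_R$.

Let $P\subset X$ be a maximal set of points with mutual distances $>\rho$. The balls $B(p,\rho)$ with $p\in P$ cover $X$. Call distinct points $p,q\in P$ \emph{neighbours} if $E^4B(p,2\rho)$ meets $B(q,2\rho)$; this relation is symmetric. By (L) and (P), every point has fewer than $\ell$ neighbours, for some $\ell$ independent of $X$ and $\rho$. So we can choose a function $\rk\colon P\to\{1,\dots,\ell\}$ which takes different values on neighbours.

Put $\Omega:=E^{\ell+3}$, and choose an integer $r\geq1$ with $A\cap\Omega^2\subset A_r$. Neither $\Omega$ nor $r$ depends on $X$ or $\rho$. From now on, assume $\rho\geq r$.

A \emph{choice of radii} is a family of integers $\rho_p\in[\rho,2\rho]$ for $p\in P$. Given such a choice, put $B_p:=B(p,\rho_p)$. Call $x\in X$ \emph{good} if
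\[
|\dist(p,ux)-\rho_p|>r\quad\text{for all }p\in P\text{ and }u\in\Omega .
\]
If $u,u'\in\Omega$ have the same image in $Q$, then $\dist(ux,u'x)\leq r$. For such $u,u'$ and good $x$ we therefore have
\begin{equation}\label{eq:good}
ux\in B_p\iff u'x\in B_p\qquad\text{for all }p\in P.
\end{equation}

\subsection{Covering the good points}

\begin{lemma}\label{lem:good}
For every choice of radii, the set of good points is a union of $n$ subsets, each of whose $S$-components lies in $E^2A_{2\rho}\,p$ for some $p\in P$.
\end{lemma}
\begin{proof}
By recursion on $\rk(p)$, define
\[
M_p:=B_p\setminus\bigcup_{\rk(q)<\rk(p)}T_q,\qquad T_p:=EM_p .
\]
The sets $T_p$ cover $X$, because the balls $B_p$ do and $1\in E$. A point $y$ lies in $T_p$ if and only if, for some $e\in E$, the point $ey$ lies in $B_p$ but in no $T_q$ of smaller rank. By induction on the rank, the set $\{p\mid y\in T_p\}$ is therefore determined by the \emph{pattern}
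\[
\{(h,q)\in E^\ell\times P\mid hy\in B_q\}
\]
of $y$.

We claim that for good $x$, the set $Ex$ meets $T_p$ for at most $n$ points $p$. For every such $p$, choose $g_p\in E^2$ with $g_px\in M_p$. Let $p\neq q$ be two such points. They are neighbours, since $g_pg_q^{-1}\in E^4$ carries a point of $B_q$ into $B_p$. So we may assume $\rk(q)<\rk(p)$.

Suppose that the image of $g_pg_q^{-1}$ in $Q$ lies in $Q_R$. Then $g_p$ and $eg_q$ have the same image in $Q$ for some $e\in E$. Both elements lie in $E^3$, so \eqref{eq:good} shows that $g_px$ and $eg_qx$ have the same pattern. Since $eg_qx\in T_q$, it follows that $g_px\in T_q$. This contradicts $g_px\in M_p$. Hence (Q) applies to the images of the $g_p$ in $Q_{2R}$, which proves the claim.

For good $x$ and $0\leq j\leq n$, put $\sigma_j(x):=\{p\mid S^jx\cap T_p\neq\varnothing\}$. These $n+1$ sets are non-empty and increase with $j$. By the claim, they have at most $n$ elements. So there is some $j<n$ with $\sigma_j(x)=\sigma_{j+1}(x)$. Let $U_j$ be the set of good points satisfying this equation.

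If $x,y\in U_j$ and $y\in Sx$, then $\sigma_j(y)\subset\sigma_{j+1}(x)=\sigma_j(x)$, and the reverse inclusion holds by symmetry. Thus $\sigma_j$ is constant on each $S$-component of $U_j$. If $p$ belongs to its value, then the component lies in $S^jT_p\subset E^2A_{2\rho}\,p$.
\end{proof}

\subsection{Counting the remaining points}
For $Z\subset X$, put $\mu(Z):=\max_x|Z\cap B(x,\rho)|$.

\begin{lemma}\label{lem:count}
There is a constant $C$, independent of $X$ and $\rho$, with the following property. For every $Z\subset X$ there is a choice of radii such that the set $Z'$ of points of $Z$ which are not good satisfies $\mu(Z')\leq C\mu(Z)/\rho$.
\end{lemma}
\begin{proof}
Using (L), let $\lambda$ be a Lipschitz constant for all elements of $\Omega$. For $p\in P$ and an integer $t\in[\rho,2\rho]$, call a pair $(u,z)\in\Omega\times Z$ \emph{$t$-critical at $p$} if $|\dist(p,uz)-t|\leq r$. This implies $\dist(p,uz)\leq3\rho$, and hence $z\in B(u^{-1}p,3\lambda\rho)$.

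By (P), at most $c_1\mu(Z)$ pairs are critical at $p$ for some $t$, where $c_1$ is uniformly bounded. Each pair is $t$-critical at $p$ for at most $2r+1$ of the $\rho+1$ values of $t$. So we can choose $\rho_p$ such that at most $(2r+1)c_1\mu(Z)/\rho$ pairs are $\rho_p$-critical at $p$.

Let $z\in Z'\cap B(x,\rho)$. Then some pair $(u,z)$ is $\rho_p$-critical at some $p$, and this $p$ lies in $B(ux,(\lambda+3)\rho)$. By (P), the number of points of $P$ in the union of these $|\Omega|$ balls has a uniform bound $c_2$. So $C=(2r+1)c_1c_2$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asdim}]
Fix an integer $\rho\geq r$ with $\rho>cC^{d+1}$. This choice does not depend on $X$. Starting with $Z_0:=X$, apply Lemma~\ref{lem:count} $d+1$ times to obtain sets $Z_{j+1}:=Z_j'$. Since $\mu(X)\leq|A_\rho|\leq c\rho^d$, we get
\[
\mu(Z_{d+1})\leq c\rho^d\,(C/\rho)^{d+1}<1 .
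\]
So $Z_{d+1}$ is empty, and every point of $X$ is good for one of these $d+1$ choices of radii. Lemma~\ref{lem:good} now proves the proposition with $N=(d+1)n$ and $\Delta=E^2A_{2\rho}$.
\end{proof}

\section{Applications}\label{sec:applications}

We can now prove the main result. Theorem~\ref{thm:main} is the special case $\cC=\cC_W$.

\begin{theorem}\label{thm:general}
For every virtually poly-$\ZZ$-group $G$ and every $G$-category $\cC$, the assembly map $\HH^G(E_{\VCyc}G;\cC)\to K(\cC_{hG})$ is an equivalence.
\end{theorem}
\begin{proof}
We use induction on the Hirsch length. If it is at most $1$, then $G$ is virtually cyclic and the claim is trivial. Otherwise, the family $\cF$ of subgroups of infinite index contains $\VCyc$. Theorems~\ref{thm:atlas} and~\ref{thm:induction} show that the hypothesis of Theorem~\ref{thm:criterion} holds, so $\Wh^G_\cF(\cC)\simeq0$. Every $H\in\cF$ is virtually poly-$\ZZ$ of smaller Hirsch length. The induction hypothesis and Lemma~\ref{lem:transitivity} finish the proof.
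\end{proof}

Theorem~\ref{thm:criterion} also implies the general criterion of \cite{UW}. Recall that a finite group is a \emph{Dress group} if, for some primes $p$ and $q$, it is ($p$-group)-by-cyclic-by-($q$-group). Let $G$ have a finite symmetric generating set $T$. Then $(G,T)$ is \emph{Dress--Farrell--Hsiang} with respect to $\cF$ if there is an $N$ such that for each $\varepsilon>0$, some finite quotient $F$ of $G$ has the following property. For the preimage $H\leq G$ of any Dress subgroup of $F$, there is an $H$-map $\phi$ from $G$ to an $H$-simplicial complex $E$ of dimension at most $N$ with isotropy in $\cF$, such that $d^{\ell^1}(\phi(g),\phi(gt))\leq\varepsilon$ for all $g\in G$ and $t\in T$.

\begin{theorem}\label{thm:dfh}
If $(G,T)$ is Dress--Farrell--Hsiang with respect to $\cF$, then the assembly map for $\cF$ is an equivalence for every $G$-category.
\end{theorem}
\begin{proof}
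Let $S\subset G$ be finite, with elements of word length at most $m$. Put $\delta:=1/((N+1)(2N+5))$. Choose $\varepsilon$ with $m\varepsilon<\delta$, and let $F$ be the corresponding quotient.

By Oliver's theorem \cite{Oliver}, a finite group which is not Dress acts without fixed points on a finite contractible complex. By induction on the order, $1\in\Sw(F)$ is therefore an integral linear combination of orbits whose stabilizers are Dress groups. We restrict this relation to $G$. By Theorem~\ref{thm:criterion}, it then suffices to construct an $(N+2,S)$-atlas for $G/H$, where $H$ is the preimage of a Dress group.

Define $\psi\colon G/H\to G\times_HE$ by $\psi(gH):=[g,\phi(g^{-1})]$. For $s\in S$ and $x\in G/H$, the points $\psi(sx)$ and $s\psi(x)$ have $\ell^1$-distance less than $\delta$. Let $Y$ be the set of simplices of $G\times_HE$. The stabilizer of a simplex fixes its barycenter, so it lies in $\cF$.

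For $1\leq j\leq N+2$, let $f_j(x)\in Y$ be spanned by the vertices at which $\psi(x)$ has coordinate greater than $2j\delta$. Such vertices exist because $2j\delta<1/(N+1)$. The point $\psi(x)$ has at most $N+1$ non-zero coordinates, so for some $j$ none of its coordinates lies strictly between $(2j-1)\delta$ and $(2j+1)\delta$. For this $j$, we have $f_j(sx)=sf_j(x)$ for all $s\in S$.
\end{proof}

For finite $G$, we may take $F=G$ and $E=\pt$. This recovers the theorem of \cite{UW} that the assembly map for the family of Dress subgroups of a finite group is an equivalence.

\end{document}
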